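# A short, self-contained proof of Browder's theorem on shellable complexes from multicomplexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Browder proved that the $F$-vector of a multicomplex with suitably bounded exponents is the $h$-vector of a shellable subcomplex of $\Delta^{l-1}*\partial\Delta^{p_1-1}*\cdots*\partial\Delta^{p_m-1}$. We prove this from the definitions with two short lemmas. The facets are given by an explicit rule, and one exchange argument verifies the shelling. The proof needs neither the Clements–Lindström theorem nor any other external result. It also gives the more general theorem of Browder and Novik.

## 1. Introduction

### The theorem

We identify monomials with their exponent vectors in $\mathbb N^c$, where $\mathbb N=\{0,1,2,\dots\}$. The unit vectors are $e_1,\dots,e_c$, and $|a|=a_1+\dots+a_c$. A *multicomplex* is a nonempty set $M\subseteq\mathbb N^c$ such that $a-e_k\in M$ whenever $a\in M$ and $a_k>0$. Its *$F$-vector* has entries $F_k(M)=\#\{a\in M:|a|=k\}$.

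Let $\Gamma$ be a simplicial complex whose facets all have $d$ elements. Its *$h$-vector* is defined by
$$\sum_{k=0}^d h_k(\Gamma)\,t^k=\sum_{\gamma\in\Gamma}t^{|\gamma|}(1-t)^{d-|\gamma|}.$$
A *shelling* is an ordering of the facets in which each facet after the first meets the union of the earlier ones in a complex generated by $(d-1)$-element sets.

Let $V$ be a set of size $n$. Let $P_1,\dots,P_m$ be disjoint nonempty subsets of $V$, of sizes $p_1,\dots,p_m$, and put $l=n-\sum p_i$. Define
$$\Lambda=\{\gamma\subseteq V:\gamma\text{ contains none of }P_1,\dots,P_m\}=\Delta^{l-1}*\partial\Delta^{p_1-1}*\cdots*\partial\Delta^{p_m-1}.$$

**Theorem 1** (Browder [2, Theorem 1.2]). *Let $0\le d\le n-m$, put $c=n-d$, and let*
$$S=\{a\in\mathbb N^c:\ |a|\le d,\ \text{ and } a_i\le p_i-1\text{ for }1\le i\le m\}.$$
*For every multicomplex $M\subseteq S$ there is a $(d-1)$-dimensional shellable subcomplex $\Gamma$ of $\Lambda$ with $h(\Gamma)=F(M)$.*

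In Browder's notation, $S$ is the part of $S(\infty^{n-d-m},p_1-1,\dots,p_m-1)$ of degree at most $d$. We list the bounded variables first, and we allow $l=0$ and $m=0$.

### Previous work

The case $m=0$ is due to Stanley [8]. Björner, Frankl and Stanley [1] extended that case to balanced complexes. The converse of Theorem 1, which holds even for Cohen–Macaulay complexes, is essentially due to Novik [7]; see [2, §5]. I know of two earlier proofs of Theorem 1.

* **Browder [2]** first compresses $M$ using the Clements–Lindström theorem [4]. He then builds a shelling of the $(d-1)$-skeleton of $\Lambda$ and a bijection from its facets to $S$. The construction is recursive and reorders the vertices within the recursion. Case analyses show that the restriction sets survive the reordering and that the bijection is compatible with compression.
* **Browder and Novik [3, §§4–6]** prove a generalization to joins of skeleta of simplices. They compress $M$ using a theorem of Mermin and Peeva [5]. They determine the restriction sets of the reverse lexicographic shelling of the ambient complex. A separate section then constructs a bijection compatible with both the shelling and the compression.

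### What is new

The contribution is the proof in Section 2, which simplifies both halves of the earlier arguments.

1. **The shelling is read directly from the monomials.** One rule gives each facet together with its restriction set, for any fixed order of the vertices. We order the facets lexicographically by their *exponent vectors*. We need no shelling of the ambient complex, no inverse map and no induction on the dimension. A single exchange argument handles every vertex of the restriction set.
2. **No Macaulay-type theorem is used.** The exchange only requires $M$ to be closed under moving a unit of degree to a later *unbounded* variable. This can be arranged two variables at a time, and we prove it in full.

Several ingredients are classical. The general plan is to normalize $M$, attach a facet to each monomial and count restriction sets. It comes from [1] and is also followed in [2, 3]. Lemma 2 is a standard kind of compression argument, in the spirit of the shifting of multicomplexes in [1]. For $m=0$ our rule is, up to relabelling, the correspondence between monomials and sets used in [1]. For $c=m$ it gives the complex obtained by polarization; see Murai [6, §1]. The novelty claimed here is the description by rounds, which treats the two kinds of variable alike, and the short verification it permits.

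## 2. Proof of Theorem 1

Call a pair of indices $(i,j)$ *admissible* if $1\le i<j\le c$ and $j>m$. A *move* replaces a vector $a$ by $a-e_i+e_j$, where $(i,j)$ is admissible and $a_i>0$. A move preserves the degree and raises none of the first $m$ coordinates, so $S$ is closed under moves.

### Step 1: closing $M$ under moves

**Lemma 2.** *Every multicomplex in $S$ has the same $F$-vector as some multicomplex in $S$ that is closed under moves.*

*Proof.* Among the finitely many multicomplexes in $S$ with the given $F$-vector, choose $M$ to maximize the weight $\sum_{a\in M}\sum_k k\,a_k$. Fix an admissible pair $(i,j)$. Partition $\mathbb N^c$ into the lines
$$L(a)=\{a+t(e_j-e_i):t\in\mathbb Z\}\cap\mathbb N^c,\qquad |L(a)|=a_i+a_j+1 .$$
On each line, slide the points of $M$ to the positions with the smallest $i$-th coordinates. This gives
$$M'=\{a\in\mathbb N^c:\ a_i<|M\cap L(a)|\}.$$
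Points slide by moves, so $M'\subseteq S$. The set $M'$ has as many points of each degree as $M$, and it has larger weight unless $M'=M$. It is also closed under the $(i,j)$-move. So it suffices to show that $M'$ is a multicomplex, since maximality then forces $M=M'$.

Let $a\in M'$ and $b=a-e_k\in\mathbb N^c$. Since $b_i\le a_i$, we can choose $X\subseteq M\cap L(a)$ with $|X|=b_i+1$. To prove $b\in M'$, we inject $X$ into $M\cap L(b)$.

If $k\notin\{i,j\}$, use $x\mapsto x-e_k$. If $k\in\{i,j\}$, then $|X|\le|L(b)|<|L(a)|$, so there is a point $q\in L(a)\setminus X$. Each $x\in X$ satisfies exactly one of $x_i>q_i$ and $x_j>q_j$. Send $x$ to $x-e_i$ in the first case and to $x-e_j$ in the second. The image has $i$-th coordinate at least $q_i$ in the first case and less than $q_i$ in the second, so the map is injective. ∎

From now on we assume that $M$ is closed under moves.

### Step 2: the facets

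Fix any linear order on $V$, and put $P_j=V$ for $m<j\le c$. Given $a\in S$, remove elements from $V$ in rounds $j=1,\dots,c$ by the following rule.

> **In round $j$, remove the $a_j+1$ smallest remaining elements of $P_j$.**

There are always enough elements. For $j\le m$, the set $P_j$ is still untouched and $a_j+1\le p_j$. For $j>m$, every remaining element is eligible, and all the rounds together ask for only $|a|+c\le n$ elements.

Let $B_j$ be the set removed in round $j$, and let $w_j=\max B_j$. Define
$$\tau(a)=V\setminus\{w_1,\dots,w_c\},\qquad R(a)=\bigcup_{j=1}^c\bigl(B_j\setminus\{w_j\}\bigr).$$
Then $R(a)\subseteq\tau(a)$, $|R(a)|=|a|$ and $|\tau(a)|=d$. Also $\tau(a)\in\Lambda$, because it misses $w_j\in P_j$ for every $j\le m$.

Let $\Gamma\subseteq\Lambda$ be the complex generated by the sets $\tau(a)$, $a\in M$.

### Step 3: the shelling

Order $M$ lexicographically: $b\prec a$ means that $b_i<a_i$ at the first index $i$ where $a$ and $b$ differ.

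**Lemma 3.** *Let $a\in M$.*

**(A)** *If $b\in M$ and $b\prec a$, then $R(a)\not\subseteq\tau(b)$.*

**(B)** *If $v\in R(a)$, then $\tau(a)\setminus\{v\}\subseteq\tau(b)$ for some $b\in M$ with $b\prec a$.*

*Proof.* Throughout, $B_j$ and $w_j$ refer to the rounds for $a$.

(A) Let $i$ be the first index where $a$ and $b$ differ. Their first $i-1$ rounds coincide. Since $b_i<a_i$, the largest element removed in round $i$ for $b$ lies in $B_i\setminus\{w_i\}$. This element belongs to $R(a)$ and not to $\tau(b)$.

(B) Say $v\in B_i\setminus\{w_i\}$, and let $T=\{u\in B_i:u>v\}$. Then $1\le|T|\le a_i$. Replay the rounds as follows.

* Play the first $i-1$ rounds as before.
* In round $i$, stop at $v$, leaving $T$ behind.
* In each round $j>i$, remove all remaining elements of $P_j$ that are at most $w_j$.

Inductively, at the start of each round $j>i$, the remaining elements are those that remained at this point in the original play, together with part of $T$. Hence round $j$ removes $B_j\cup T_j$ for some $T_j\subseteq T$, and the largest element it removes is still $w_j$. The sets $T_j$ are pairwise disjoint. Since $T_j\subseteq P_i\cap P_j$, the set $T_j$ is empty unless $(i,j)$ is admissible.

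It follows that the vector
$$b=a-|T|\,e_i+\sum_{j>i}|T_j|\,e_j$$
arises from $a$ by making $\sum_j|T_j|$ moves and then lowering the $i$-th coordinate by a further $|T|-\sum_j|T_j|\ge0$. Thus $b\in M$, and $b\prec a$ because $T\neq\emptyset$.

Each round $j$ of the replay removes the $b_j+1$ smallest remaining elements of $P_j$. So the replay is exactly the play for $b$, and
$$\tau(b)=\bigl(\tau(a)\setminus\{v\}\bigr)\cup\{w_i\}.\qquad ∎$$

By (A), the facets $\tau(a)$, $a\in M$, are distinct. By (A) and (B), a subset of $\tau(a)$ lies in an earlier facet if and only if it does not contain $R(a)$. So $\tau(a)$ meets the earlier facets in the complex generated by the sets $\tau(a)\setminus\{v\}$, $v\in R(a)$. Here $R(a)\neq\emptyset$ except for the first vector $a=0$. Hence $\prec$ gives a shelling of $\Gamma$.

Finally, group the faces of $\Gamma$ by the first facet that contains them. The binomial theorem gives
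$$\sum_k h_k(\Gamma)\,t^k=\sum_{a\in M}\ \sum_{R(a)\subseteq\gamma\subseteq\tau(a)}t^{|\gamma|}(1-t)^{d-|\gamma|}=\sum_{a\in M}t^{|R(a)|}=\sum_{a\in M}t^{|a|}.$$
Thus $h(\Gamma)=F(M)$, and Theorem 1 is proved. ∎

## 3. An example

Take $V=\{1<2<3<4<5\}$, $P_1=\{1,2\}$, $P_2=\{3,4\}$ and $d=2$. Then $c=3$ and $P_3=V$. The table lists all of $S$ in lexicographic order, with the elements $w_j$ in bold.

| $a$ | $B_1$ | $B_2$ | $B_3$ | $\tau(a)$ | $R(a)$ |
|---|---|---|---|---|---|
| 000 | **1** | **3** | **2** | 45 | ∅ |
| 001 | **1** | **3** | 2 **4** | 25 | 2 |
| 002 | **1** | **3** | 2 4 **5** | 24 | 24 |
| 010 | **1** | 3 **4** | **2** | 35 | 3 |
| 011 | **1** | 3 **4** | 2 **5** | 23 | 23 |
| 100 | 1 **2** | **3** | **4** | 15 | 1 |
| 101 | 1 **2** | **3** | 4 **5** | 14 | 14 |
| 110 | 1 **2** | 3 **4** | **5** | 13 | 13 |

For $a=110$ and $v=3$, the replay leaves $T=\{4\}$ behind in round 2 and picks it up in round 3. The result is $b=101$, one move away from $a$.

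Step 1 cannot be omitted. For $m=0$, $n=4$ and $d=2$, the multicomplex $\{00,10,20\}$ is not closed under moves. It gives the path with edges $34,14,12$, whose $h$-vector is $(1,2,0)$ rather than $(1,1,1)$.

## 4. The Browder–Novik theorem and the converse

This section is not needed for Theorem 1. It shows that the same proof covers the setting of [3], and it adds the converse so that the full characterization appears in one place.

Let $V=V_1\sqcup\dots\sqcup V_s$ have $n$ elements. Fix integers $0\le r_k\le|V_k|$ and $0\le d\le\sum r_k$. Put $c=n-d$ and $m=n-\sum r_k$. Partition $\{1,\dots,m\}$ into possibly empty sets $I_1,\dots,I_s$ with $|I_k|=|V_k|-r_k$. Define
$$\Lambda'=\{\gamma\subseteq V:|\gamma\cap V_k|\le r_k\text{ for all }k\},$$
$$S'=\Bigl\{a\in\mathbb N^c:\ |a|\le d,\ \ \sum_{j\in I_k}a_j\le r_k\text{ for all }k\Bigr\}.$$

**Theorem 4.** *For any field $K$ and any vector $h=(h_0,\dots,h_d)$, the following are equivalent.*

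1. *$h$ is the $F$-vector of a multicomplex contained in $S'$.*
2. *$h$ is the $h$-vector of a $(d-1)$-dimensional shellable subcomplex of $\Lambda'$.*
3. *$h$ is the $h$-vector of a $(d-1)$-dimensional subcomplex of $\Lambda'$ that is Cohen–Macaulay over $K$.*

For $K=\mathbb Q$ this is the equivalence of the first three conditions of [3, Theorem 1.1]. Browder and Novik ask at the end of their §3 whether characteristic zero is needed, and the proof below shows that it is not. To recover Browder's characterization [2, Corollary 1.3], take parts of sizes $p_i$ with bounds $p_i-1$, and one further part of size $l$ with bound $l$.

*Proof.* Put $P_j=V_k$ for $j\in I_k$, and $P_j=V$ for $m<j\le c$.

**(1) ⇒ (2).** Now call $(i,j)$ admissible if $i<j$ and either $j>m$ or $i,j$ lie in the same $I_k$. Section 2 used only the following four facts about $S$, $\Lambda$ and the $P_j$. Each holds for $S'$ and $\Lambda'$.

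* The set $S'$ is finite and closed under moves, since no move increases a sum $\sum_{j\in I_k}a_j$.
* If $i<j$ and $(i,j)$ is not admissible, then $P_i\cap P_j=\emptyset$.
* The rounds can be played for every $a\in S'$. The rounds in $I_k$ ask for at most $r_k+|I_k|=|V_k|$ elements, and no other round $j\le m$ touches $V_k$. All rounds together ask for at most $n$ elements.
* We have $\tau(a)\in\Lambda'$, since $\tau(a)$ misses at least $|I_k|$ elements of $V_k$.

So the proof in Section 2 applies unchanged.

**(2) ⇒ (3).** Shellable complexes are Cohen–Macaulay over every field [9, Theorem III.2.5].

**(3) ⇒ (1).** We follow the initial ideal method of [7] and [3, §3], using two standard facts (see [9, Chapters I–II]).

* A Cohen–Macaulay complex $\Gamma$ is pure. The quotient of its Stanley–Reisner ring $K[\Gamma]$ by a linear system of parameters has Hilbert function $h(\Gamma)$.
* For a homogeneous ideal $J$ of a polynomial ring, the monomials outside an initial ideal of $J$ form a basis of the quotient by $J$.

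Let $\Gamma$ be as in (3). Field extension preserves the Cohen–Macaulay property, so we may assume that $K$ is infinite. For $v\in V$, define
$$\ell_v=\sum_{j:\,v\in P_j}\alpha_{vj}z_j\in K[z_1,\dots,z_c],$$
with generic coefficients $\alpha_{vj}\in K$.

If $\tau$ is a facet of $\Gamma$, then $V\setminus\tau$ has $c$ elements, at least $|I_k|$ of them in each $V_k$. We can therefore list them as $w_1,\dots,w_c$ with $w_j\in P_j$. The determinant of $\ell_{w_1},\dots,\ell_{w_c}$, as a polynomial in the $\alpha_{vj}$, contains the term $\prod_j\alpha_{w_jj}$. By genericity, these $c$ forms are a basis of the linear forms.

Hence the ring map $x_v\mapsto\ell_v$ is surjective, and its kernel is generated by $d$ linear forms $\theta_1,\dots,\theta_d$. Together with any minimal prime $(x_v:v\notin\tau)$ of $K[\Gamma]$, they generate the maximal homogeneous ideal. So they are a linear system of parameters, and
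$$K[\Gamma]/(\theta_1,\dots,\theta_d)\cong K[z_1,\dots,z_c]/J,\qquad J=\Bigl(\prod_{v\in N}\ell_v:\ N\subseteq V,\ N\notin\Gamma\Bigr).$$
Use the degree reverse lexicographic order with $z_1>\dots>z_c$. The exponent vectors of the monomials outside $\operatorname{in}(J)$ form a multicomplex $M$ with $F(M)=h(\Gamma)$. In particular, they all have degree at most $d$. To prove $M\subseteq S'$, it remains to show that $\operatorname{in}(J)$ contains every monomial $\mu$ of degree $r_k+1$ in the variables $z_j$, $j\in I_k$.

For $v\in V_k$, obtain $\bar\ell_v$ from $\ell_v$ by setting $z_{m+1}=\dots=z_c=0$. The $\bar\ell_v$ are generic linear forms in $A=K[z_j:j\in I_k]$, so any $|I_k|$ of them span $A_1$. For $t\le r_k+1$, the products $\prod_{v\in N}\bar\ell_v$ over the $t$-element sets $N\subseteq V_k$ span $A_t$. This follows by induction on $t$: if $|N|\le r_k$, then the forms $\bar\ell_v$ with $v\in V_k\setminus N$ still span $A_1$.

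Every $(r_k+1)$-element subset of $V_k$ is a nonface of $\Gamma$. So $J$ contains a homogeneous element congruent to $\mu$ modulo $(z_{m+1},\dots,z_c)$. In the chosen order its leading monomial is $\mu$. ∎
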